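\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\cS}{\mathcal S}
\newcommand{\pa}{\partial}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\nk}[2]{\|#1\|_{(#2)}}

\title[Fokker--Planck equation with local alignment]{Global regularity for the 1D Fokker--Planck equation with local alignment and nonlocal forces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the kinetic Fokker--Planck equation whose collision frequency is the local density and whose friction is centered at the local bulk velocity. On the one-dimensional torus we prove that every smooth, positive and rapidly decaying initial datum, of any size, gives rise to a unique global smooth solution. Attractive and repulsive Poisson forces are allowed. The proof removes the alignment force by a kinetic version of the quantity that governs critical thresholds for the Euler-Alignment system. We also obtain global bounded solutions from data with vacuum, and global smooth plane-symmetric solutions in every dimension.
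\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and statement of main results}

The subject of this paper is the following 1D kinetic equation for a distribution $f=f(t,x,v)\geq0$ on $\T\times\R$, where $\T=\R/\mathbb Z$:
\begin{subequations}\label{main}
\begin{gather}
\pa_tf+v\pa_xf+E\pa_vf=\pa_v\big(\rho\,\pa_vf+(\rho v-j)f\big),\label{main:a}\\
\rho=\int_\R f\,dv,\qquad j=\rho u=\int_\R vf\,dv,\qquad E=-\pa_xK\star\rho,
\end{gather}
\end{subequations}
with initial datum $f|_{t=0}=f_0$. The temperature of the noise and the strength of the collisions have been scaled to one. The conserved mass $M=\int\rho\,dx$ therefore plays the role of an inverse Knudsen number, and it is arbitrary. The \emph{interaction potential} is any $K\in W^{1,\infty}(\T)$. This covers $K\equiv0$ and the Newtonian potentials of both signs.

The right side of \eqref{main:a} combines \emph{local alignment} with noise, both acting at the rate $\rho$. It is the case $\psi=\delta_0$ of the Fokker--Planck-Alignment operator
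\begin{equation}\label{fpa}
\pa_v\Big((\psi\star\rho)\,\pa_vf+\big((\psi\star\rho)v-\psi\star j\big)f\Big),
\end{equation}
which describes noisy Cucker--Smale agents with influence function $\psi$, see \cite{Sh1}. It is also the isothermal form of Dougherty's collision operator \cite{Do}, one of the nonlinear Fokker--Planck models surveyed in \cite{Vi}. It is quadratic in $f$, local in $x$, and conserves mass and momentum. For $K\equiv0$ the equation is invariant under $f\mapsto\lambda f(\lambda t,\lambda x,v)$, so the mass is a critical quantity.

Large data results are available once one of these features is given up. For regular $\psi$, the model \eqref{fpa} is globally well posed \cite{Sh1,Sh2}; see \cite{Sh3} for recent work on rough kernels. For the operator $\rho\,\pa_v(\pa_vf+vf)$, which does not conserve momentum, global smooth solutions were constructed by Imbert and Mouhot \cite{IM} and by Anceschi and Zhu \cite{AZ}. There the fixed Maxwellian is a barrier, and it bounds $f$ and $\rho$ for all time. If the collision frequency is constant, the maximum principle again bounds $f$, and global weak solutions exist \cite{KMT,CHY}. Classical solutions of momentum conserving local models have been obtained near a Maxwellian \cite{Ch,LY}. Without noise, \eqref{main} with $K\equiv0$ is globally well posed for weak interaction \cite{CHLW}, while computations point to blow-up for large data \cite{CSWX}.

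For \eqref{main} itself a fixed Maxwellian is not a barrier, and the maximum principle only controls $\|f\|_{L^\infty}$ by $\exp\int_0^t\|\rho\|_{L^\infty}ds$. To our knowledge, global regularity for large data was open in every dimension. Our main result settles the question in one dimension. Write $\jb v=(1+v^2)^{1/2}$, and let $\cS$ be the space of smooth functions on $\T\times\R$ whose derivatives all decay faster than any power of $\jb v$.

\begin{theorem}\label{thm1}
Consider \eqref{main} with $K\in W^{1,\infty}(\T)$ and $0<f_0\in\cS$.
\begin{itemize}
\item {[Global regularity]}. There is a unique solution $f\in C^1([0,\infty);\cS)$. It satisfies $f\geq0$ and $\rho>0$.
\item {[Pointwise bound]}. For every $k\geq4$ and $T>0$,
\begin{equation}\label{ptw}
f(t,x,v)\leq C\jb v^{-k},\qquad 0\leq t\leq T,
\end{equation}
where $C$ depends only on $k$, $T$, and upper bounds for $\|\pa_xK\|_{L^\infty}$ and $\|\jb v^kf_0\|_{L^\infty}$.
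\end{itemize}
\end{theorem}

The bound \eqref{ptw} involves neither derivatives of $f_0$ nor a lower bound for it. Hence it passes to rough data with vacuum.

\begin{theorem}\label{thm2}
Let $K\in W^{1,\infty}(\T)$, $f_0\geq0$ and $\jb v^kf_0\in L^\infty$ for some $k\geq4$. Then \eqref{main} has a global distributional solution $f\geq0$ which satisfies \eqref{ptw}.
\end{theorem}

\begin{remark}
The temperature in \eqref{main} is fixed. We make no claim about the energy conserving Dougherty operator, or about data that depend on several space variables. The constant in \eqref{ptw} grows with $T$, and we do not study the limit $t\to\infty$.
\end{remark}

Our starting point is the observation of Carrillo, Choi, Tadmor and Tan \cite{CCTT} that, in one dimension, the continuity equation turns the alignment force into the derivative of a convolution along characteristics. For the Euler-Alignment system this gives a closed equation for $d=\pa_xu+\psi\star\rho$, and with it a sharp critical threshold. The kinetic counterpart of the primitive of $d$ is a modified velocity
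\[
\omega=v+a(t,x),\qquad \pa_xa=\rho-M.
\]
For the noiseless local equation on the line, this first integral was found by Agueh and Carlier \cite{AC}. We use it in the presence of noise. Along characteristics, $\omega$ feels only a force with bounded coefficients, and we show in Section \ref{sec:omega} that this gives a space-time $L^2$ bound on $\rho$.

In Section \ref{sec:upper} we build, in the variable $\omega$, bounded correctors that increase along characteristics at a rate which dominates $\rho$. A first corrector gives an $L^4$ bound, and a second one, built from $f^4$, gives \eqref{ptw}. These correctors are one-particle versions of Bony's interaction functional \cite{Bo}, and their exponentials are used like Alinhac's ghost weight \cite{Al}. The use of entropy to make the local mass small goes back to work on discrete velocity models \cite{Ta}. See \cite{BCP} for related arguments for the Boltzmann equation in one space variable.

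Section \ref{sec:reg} excludes vacuum and completes the proofs. Section \ref{sec:plane} extends global regularity to plane-symmetric flows in any dimension. The local theory is in Appendix \ref{sec:app}.

\section{The alignment force along characteristics}\label{sec:omega}

In this section and the next, $f\in C^1([0,T);\cS)$ is a nonnegative solution with $\rho>0$, and $T<\infty$. The letter $C$ denotes constants with the dependence stated in Theorem \ref{thm1}. In particular $M+\|E\|_{L^\infty}\leq C$.

Let $F=j-\rho v+E$ be the total force, and let
\[
D=\pa_t+v\pa_x+F\pa_v
\]
be the derivative along characteristics. Since $\pa_vF=-\rho$, equation \eqref{main:a} reads
\begin{equation}\label{Df}
Df=\rho\,\pa_v^2f+\rho f.
\end{equation}
More generally, suppose that $p\in C^1([0,T);\cS)$ solves
\begin{equation}\label{Dp}
Dp=\rho\,\pa_v^2p+\rho p+R.
\end{equation}
Then, for a smooth function $\Phi$ whose derivatives grow at most polynomially, integration by parts gives
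\begin{equation}\label{dual}
\frac d{dt}\iint\Phi p\,dxdv=\iint p\,(D+\rho\pa_v^2)\Phi\,dxdv+\iint\Phi R\,dxdv.
\end{equation}

For $0<\ell\leq\frac12$, define periodic functions by setting, on $[-\frac12,\frac12]$,
\[
\chi_\ell(x)=\frac12\Big(\operatorname{sgn}x-\frac x\ell\Big)\mathbf 1_{|x|\leq\ell},\qquad
\zeta_\ell=\frac1{2\ell}\mathbf 1_{|x|\leq\ell}.
\]
Thus $|\chi_\ell|\leq\frac12$ and $\chi_\ell'=\delta_0-\zeta_\ell$. Put $a=\chi_{1/2}\star\rho$ and $J(t)=\int j\,dx$. By the continuity equation $\pa_t\rho+\pa_xj=0$,
\[
|a|\leq M/2,\qquad\pa_xa=\rho-M,\qquad\pa_ta=J-j.
\]
Hence $Da=(\rho v-j)+J-Mv$, and the modified velocity $\omega=v+a$ satisfies
\begin{equation}\label{key}
D\omega=J-Mv+E,\qquad\pa_v\omega=1.
\end{equation}
The local alignment force has cancelled. What remains is the alignment force of the constant influence function $\psi\equiv1$.

\begin{lemma}\label{lem:basic}
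For $t<T$ and every interval $I$ of length $|I|<1$,
\[
\iint v^2f\,dxdv\leq C,\qquad\int_I\rho\,dx\leq|I|^{1/2}+\frac C{\log(1/|I|)},\qquad\int_0^T\!\!\int_\T\rho^2\,dxdt\leq C.
\]
In particular $|D\omega|\leq C\jb\omega$.
\end{lemma}

\begin{proof}
Let $\mathcal F=\iint(f\log f+\frac12v^2f)$. The usual entropy computation, justified by using $\log(f+\varepsilon)$ and letting $\varepsilon\to0$, gives
\[
\frac{d\mathcal F}{dt}=-\iint\rho\,\frac{(\pa_vf+(v-u)f)^2}f+\int Ej\leq C+C\iint v^2f.
\]
By Jensen's inequality with respect to $e^{-v^2/4}dv$,
\[
\mathcal F\geq\frac14\iint v^2f+\int\rho\log_+\rho-C.
\]
Gronwall's inequality now bounds $\iint v^2f$ and $\int\rho\log_+\rho$. The estimate on $I$ follows by splitting at the level $\rho=|I|^{-1/2}$. Moreover $|J|\leq C$, so \eqref{key} gives $|D\omega|\leq C\jb\omega$. Finally, \eqref{dual} with $p=f$ and $\Phi=\omega^2$ yields
\[
\frac d{dt}\iint\omega^2f=2\int\rho^2+2\iint f\,\omega\,D\omega.
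\]
Both $\iint\omega^2f$ and the last integral are bounded, so we may integrate in time.
\end{proof}

\section{Upper bounds}\label{sec:upper}

The only source of growth in \eqref{Df} is the term $\rho f$. We absorb it in two steps.

\subsection{A family of correctors}
Set
\[
\beta(z)=\frac z{1+z^2},\qquad\gamma(z)=z\beta(z)=\frac{z^2}{1+z^2}.
\]
Given a nonnegative solution $p$ of \eqref{Dp}, define
\begin{align*}
b_p(t,x,v)&=\iint\chi_\ell(x-y)\,\beta\big(\omega(t,x,v)-\omega(t,y,w)\big)\,p(t,y,w)\,dydw,\\
\Gamma_p(t,x,v)&=\int_\R\gamma(v-w)\,p(t,x,w)\,dw.
\end{align*}
The function $b_p$ is smooth in $(x,v)$ and $C^1$ in $t$. Norms below are taken in the phase space variables at fixed time.

\begin{lemma}\label{lem:corr}
With an absolute constant $c_*$,
\begin{equation}\label{bsize}
|b_p|+|\pa_vb_p|+|\pa_v^2b_p|\leq c_*\int_{|y-x|\leq\ell}\int_\R p\,dwdy.
\end{equation}
Furthermore,
\begin{equation}\label{bgain}
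Db_p\geq\Gamma_p-q_p(t),\qquad q_p:=C\ell^{-1}\|p\|_{L^1}+C\|\rho p\|_{L^1}+\|R\|_{L^1}.
\end{equation}
\end{lemma}

\begin{proof}
The bound \eqref{bsize} holds because $\pa_v\omega=1$ and $\beta,\beta',\beta''$ are bounded. For \eqref{bgain}, write $z=\omega(t,x,v)-\omega(t,y,w)$. We apply $D$ in the variables $(x,v)$ and \eqref{dual} in the variables $(y,w)$. This is justified by mollifying $\chi_\ell$. By \eqref{key},
\begin{align*}
Db_p={}&\iint\chi_\ell'(x-y)\,(v-w)\beta(z)\,p\,dydw\\
&+\iint\chi_\ell(x-y)\,\big[E(x)-E(y)-M(v-w)\big]\beta'(z)\,p\,dydw\\
&+\iint\chi_\ell(x-y)\,\big[\rho(y)\beta''(z)\,p+\beta(z)R\big]\,dydw.
\end{align*}
At $y=x$ we have $z=v-w$, so the Dirac mass in $\chi_\ell'$ contributes exactly $\Gamma_p$. In general $|v-w|\leq|z|+M$, and $(1+|z|)(|\beta|+|\beta'|)$ is bounded. Hence the contribution of $\zeta_\ell$ and the second line are at most $C\ell^{-1}\|p\|_{L^1}$ in absolute value. The third line is at most $C\|\rho p\|_{L^1}+\|R\|_{L^1}$.
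\end{proof}

\subsection{An $L^4$ bound}
The gain $\Gamma_f$ does not dominate $\rho$ pointwise, since $\gamma(0)=0$. The diffusion makes up the difference through the following inequality. There is an absolute constant $N$ such that
\begin{equation}\label{unc}
21\int_\R G^2\,dv\leq\int_\R(\pa_vG)^2\,dv+N\int_\R\gamma(v-w)\,G^2\,dv
\end{equation}
for all $G\in H^1(\R)$ and $w\in\R$. Indeed, $\|G\|_{L^\infty}^2\leq\|G\|_{L^2}\|\pa_vG\|_{L^2}$ gives
\[
\int_{|v-w|\leq r}G^2\,dv\leq\frac12\|G\|_{L^2}^2+2r^2\|\pa_vG\|_{L^2}^2.
\]
On the complement, $\gamma(v-w)\geq\gamma(r)$. The choice $r=1/10$ gives \eqref{unc} with $N=42/\gamma(r)$.

Set $g=f^2$, $h=f^4$ and $m=\jb\omega^4$. From \eqref{Df} and Lemma \ref{lem:basic},
\begin{gather}
Dh=\rho\,\pa_v^2h+\rho h+3\rho\big(h-(\pa_vg)^2\big),\label{Dh}\\
|\pa_vm|\leq2m,\qquad|\pa_v^2m|\leq6m,\qquad|Dm|\leq Cm.\label{mm}
\end{gather}

\begin{proposition}\label{prop:L4}
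We have
\[
\sup_{t<T}\iint mh\,dxdv+\int_0^T\!\!\iint\rho\,m\big(h+(\pa_vg)^2\big)\,dxdvdt\leq C.
\]
\end{proposition}

\begin{proof}
We use Lemma \ref{lem:corr} with $p=f$ and $R=0$. By \eqref{bsize} and Lemma \ref{lem:basic}, we can fix $\ell\geq1/C$ so that
\[
N\big(|b_f|+|\pa_vb_f|+|\pa_v^2b_f|\big)\leq1\qquad\text{for all }t<T.
\]
Then $q_f\leq C+C\int\rho^2dx$, and so $\int_0^Tq_f\,dt\leq C$.

Let $\Phi=m\,e^{-Nb_f}$. By \eqref{mm} and \eqref{bgain},
\[
e^{-1}m\leq\Phi\leq e\,m,\quad|\pa_v\Phi|\leq3\Phi,\quad|\pa_v^2\Phi|\leq12\Phi,\quad D\Phi\leq(C+Nq_f-N\Gamma_f)\Phi.
\]
Therefore \eqref{dual} and \eqref{Dh} give
\begin{equation}\label{L4a}
\frac d{dt}\iint\Phi h\leq\iint(15\rho-N\Gamma_f)\Phi h-3\iint\rho\,\Phi(\pa_vg)^2+(C+Nq_f)\iint\Phi h.
\end{equation}
For fixed $(t,x)$, apply \eqref{unc} to $G=\Phi^{1/2}g$. Here $G^2=\Phi h$ and $(\pa_vG)^2\leq2\Phi(\pa_vg)^2+5\Phi h$. Multiply the result by $f(t,x,w)$ and integrate in $w$ and $x$. We find
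\[
16\iint\rho\,\Phi h\leq2\iint\rho\,\Phi(\pa_vg)^2+N\iint\Gamma_f\Phi h.
\]
Inserting this in \eqref{L4a} leaves
\[
\frac d{dt}\iint\Phi h+\iint\rho\,\Phi\big(h+(\pa_vg)^2\big)\leq(C+Nq_f)\iint\Phi h.
\]
The claim follows from Gronwall's inequality.
\end{proof}

\subsection{The pointwise bound}
We now take $p=mh=(\jb\omega f)^4$ and $\ell=\frac12$. By \eqref{Dh}, this function solves \eqref{Dp} with
\[
R=hDm-\rho\big(2\pa_vm\,\pa_vh+h\,\pa_v^2m\big)+3\rho m\big(h-(\pa_vg)^2\big).
\]
Since $|\pa_vh|\leq h+(\pa_vg)^2$, we have $|R|\leq Cm\big(h+\rho h+\rho(\pa_vg)^2\big)$. Lemma \ref{lem:corr} and Proposition \ref{prop:L4} then yield
\begin{equation}\label{bp}
|b_p|+|\pa_vb_p|+|\pa_v^2b_p|\leq C,\qquad\int_0^Tq_p\,dt\leq C.
\end{equation}
Unlike $\Gamma_f$, the new gain controls the density pointwise. For every $v$, H\"older's inequality gives
\begin{equation}\label{holder}
\rho\leq\Gamma_p^{1/4}\Big(\int_\R\gamma(v-w)^{-1/3}\jb{w+a}^{-4/3}\,dw\Big)^{3/4}\leq C\,\Gamma_p^{1/4},
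\end{equation}
because $\gamma(z)^{-1/3}\leq1+|z|^{-2/3}$.

\begin{proposition}\label{prop:sup}
The bound \eqref{ptw} holds on $[0,T)$ for every $k\geq4$.
\end{proposition}

\begin{proof}
Let
\[
\Psi=\jb\omega^{-k}\exp\Big(b_p+\int_0^tq_p\,ds+\Lambda t\Big).
\]
By \eqref{bp}, $|\pa_v^2\Psi|\leq C\Psi$. By \eqref{bgain} and Lemma \ref{lem:basic}, $D\Psi\geq(\Gamma_p+\Lambda-C)\Psi$. Thus \eqref{holder} implies
\[
D\Psi-\rho\,\pa_v^2\Psi-\rho\Psi\geq\big(\Gamma_p-C\,\Gamma_p^{1/4}+\Lambda-C\big)\Psi\geq0
\]
for a sufficiently large constant $\Lambda$. The quotient $U=f/\Psi$ then satisfies
\[
DU\leq\rho\,\pa_v^2U+2\rho\,\frac{\pa_v\Psi}\Psi\,\pa_vU.
\]
It tends to zero as $|v|\to\infty$, locally uniformly in $t<T$. So $\max U$ is nonincreasing in time. Finally, $\Psi$ is comparable to $\jb v^{-k}$ on $[0,T)$, by \eqref{bp} and $|a|\leq M/2$.
\end{proof}

\section{Absence of vacuum and global regularity}\label{sec:reg}

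Let $0<f_0\in\cS$, and let $f$ be the maximal solution given by Proposition \ref{prop:local} below. Suppose that its lifespan $T$ is finite. By Proposition \ref{prop:sup}, $\jb v^kf$ is bounded on $[0,T)$ for every $k$. From now on, constants may depend on $T$, $K$ and $f_0$ in any way.

\subsection{A lower bound for the density}

\begin{lemma}\label{lem:low}
There is $c>0$ such that $\rho\geq c$ on $[0,T)\times\T$.
\end{lemma}

\begin{proof}
Let $E_0=M\|\pa_xK\|_{L^\infty}$ and $V(t)=1+E_0(T-t)$. In the region $|v|\leq V(t)$, set $\eta=1-v^2/V^2$. Since $|E|\leq E_0$,
\[
(\pa_t+E\pa_v)\eta\leq2E_0\frac{|v|(V-|v|)}{V^3}\leq2E_0\eta,\qquad\pa_v^2\eta^3=\frac{24\eta-30\eta^2}{V^2}.
\]
Both $\rho$ and $\int v^2f\,dv$ are bounded, so $\rho+|j-\rho v|\leq C\sqrt\rho$ in this region. By Young's inequality,
\[
(D-\rho\pa_v^2)\eta^3\leq6E_0\eta^3+C\sqrt\rho\,\eta^2-24V^{-2}\rho\eta\leq\Lambda\eta^3
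\]
for some constant $\Lambda$. On the other hand, $(D-\rho\pa_v^2)f\geq0$ by \eqref{Df}, and $\eta=0$ on the lateral boundary. The comparison principle gives $f\geq c_0e^{-\Lambda t}\eta^3$, where $c_0>0$ is the minimum of $f_0$ over $|v|\leq V(0)$. It remains to integrate over $|v|\leq1$.
\end{proof}

\subsection{Proof of Theorem \ref{thm1}}
We use two known interior estimates. Let $Q_r=(-r^2,0]\times(-r^3,r^3)\times(-r,r)$, and let $\varphi$ be a classical solution in $Q_1$ of
\[
\pa_t\varphi+v\pa_x\varphi=A_2(t,x)\,\pa_v^2\varphi+A_1\pa_v\varphi+A_0\varphi,
\]
with $\Lambda^{-1}\leq A_2\leq\Lambda$ and $|A_1|+|A_0|\leq\Lambda$. H\"older norms refer to the Euclidean distance.
\begin{itemize}
\item {[H\"older estimate, \cite{GIMV}]}. There are $\alpha\in(0,1)$ and $C$, depending only on $\Lambda$, such that $\|\varphi\|_{C^\alpha(Q_{1/2})}\leq C\|\varphi\|_{L^\infty(Q_1)}$.
\item {[Schauder estimate, \cite{HS,IM}]}. If in addition $\|A_i\|_{C^\alpha(Q_1)}\leq\Lambda$ for $i=0,1,2$ and some $\alpha\in(0,1)$, then $\|\pa_v\varphi\|_{L^\infty(Q_{1/2})}\leq C(\Lambda,\alpha)\|\varphi\|_{L^\infty(Q_1)}$.
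\end{itemize}

The solution is smooth on $[0,T/2]$, so fix $(t_0,x_0,v_0)$ with $T/2\leq t_0<T$. Set $r=\min(1,\sqrt T/2)/\jb{v_0}$ and
\[
\varphi(t,x,v)=f(t_0+r^2t,\ x_0+r^3x+r^2tv_0,\ v_0+rv).
\]
By \eqref{Df}, $\varphi$ solves the above equation with $A_2=\rho$, $A_1=-rF$ and $A_0=r^2\rho$, evaluated at the shifted point. By Proposition \ref{prop:sup} and Lemma \ref{lem:low}, the constant $\Lambda$ can be chosen independently of $(t_0,x_0,v_0)$. Also $\|\varphi\|_{L^\infty(Q_1)}\leq C_k\jb{v_0}^{-k}$ for every $k$.

Let $0\leq t\leq t_0$ and $\delta=|t-t_0|+|x-x_0|$. Then
\[
|f(t,x,v_0)-f(t_0,x_0,v_0)|\leq C_k\jb{v_0}^{-k}(\delta/r^4)^\alpha.
\]
For $\delta\leq r^4/C$ this follows from the H\"older estimate, and for larger $\delta$ from \eqref{ptw}. Integrating against $1$ and $v_0$ shows that $\rho$ and $j$, and hence also $E$, belong to $C^\alpha([0,T)\times\T)$. As $r|v_0|\leq1$, the coefficients $A_i$ are then bounded in $C^\alpha(Q_1)$, uniformly in the base point. The Schauder estimate gives
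\[
|\pa_vf|\leq C_k\jb v^{-k}\quad\text{on }[0,T),\text{ for every }k.
\]
Together with \eqref{ptw} and Lemma \ref{lem:low}, this contradicts the continuation criterion in Proposition \ref{prop:local}. Hence the solution is global, and \eqref{ptw} is Proposition \ref{prop:sup}. \qed

\subsection{Proof of Theorem \ref{thm2}}
Cut off $f_0$ in $v$, mollify it and add $e^{-v^2}/n$. This gives data $0<f_0^n\in\cS$ with $f_0^n\to f_0$ in $L^1$ and $\jb v^kf_0^n$ uniformly bounded. The corresponding solutions $f^n$ satisfy \eqref{ptw} uniformly in $n$, and
\[
(\pa_t+v\pa_x)f^n=\pa_v^2(\rho^nf^n)-\pa_v(F^nf^n).
\]
The functions $f^n$, $\rho^nf^n$ and $F^nf^n$ are bounded in $L^2_{\rm loc}$. By the averaging lemma \cite{DL}, the averages $\int f^n\phi(v)\,dv$ with $\phi\in C_c^\infty$ are relatively compact in $L^2_{\rm loc}(dtdx)$. The uniform decay in $v$ extends this to $\rho^n$ and $j^n$, and so to $E^n$. Along a subsequence these converge strongly, while $f^n$ converges weakly. We can therefore pass to the limit in the weak formulation and in \eqref{ptw}. \qed

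\section{A remark on plane-symmetric flows}\label{sec:plane}

The same conclusion holds for velocities $v=(v_1,v')\in\R^d$ when the data depend on one space variable. The equation is then
\begin{equation}\label{plane}
\pa_tf+v_1\pa_xf+E\pa_{v_1}f=\nabla_v\cdot\big(\rho\nabla_vf+(\rho v-j)f\big),\qquad x\in\T,
\end{equation}
with $j=(j_1,j')=\int vf\,dv$.

\begin{theorem}
Let $K\in W^{1,\infty}(\T)$, and let $f_0>0$ be a Schwartz function on $\T\times\R^d$. Then \eqref{plane} has a unique global solution in the Schwartz class.
\end{theorem}

\begin{proof}
For any such solution, the marginal $\bar f=\int f\,dv'$ solves \eqref{main}, and $\xi=\int v'f\,dv'$ solves
\[
\pa_t\xi+v_1\pa_x\xi+E\pa_{v_1}\xi=\pa_{v_1}\big(\rho\,\pa_{v_1}\xi+(\rho v_1-j_1)\xi\big)-\rho\xi+j'\bar f,
\]
where $j'=\int\xi\,dv_1$. Theorem \ref{thm1} determines $\bar f$, $\rho>0$, $j_1$ and $E$ for all time. The equation for $\xi$ is then linear with smooth coefficients, so it determines $j'$ for all time. Finally, \eqref{plane} is linear once $\rho$, $j$ and $E$ are known. Both linear problems are globally well posed in the Schwartz class, by the energy estimates of Appendix \ref{sec:app}. The marginal and the transverse moment of the resulting $f$ solve the same linear equations as $\bar f$ and $\xi$, with the same data. They therefore equal $\bar f$ and $\xi$, and $f$ solves the nonlinear equation.
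\end{proof}

\appendix
\section{Local existence and propagation of regularity}\label{sec:app}

Write $\nk fk=\|\jb v^kf\|_{L^2(\T\times\R)}$ and
\[
W_k=\sup_{x\in\T}\big\|\jb v^k\big(|\pa_vf|+\jb v|f|\big)\big\|_{L^2_v}.
\]

\begin{proposition}\label{prop:local}
Let $0\leq f_0\in\cS$ with $\rho_0>0$. Then \eqref{main} has a unique maximal solution $0\leq f\in C^1([0,T);\cS)$ with $\rho>0$. If $T<\infty$, then $\rho^{-1}$ and $W_2$ cannot both be bounded on $[0,T)$.
\end{proposition}

\begin{proof}
\emph{Linear estimates.} Let $\sigma(t,x)\geq c>0$ and $s(t,x)$ be bounded, continuous in $t$ and smooth in $x$. Put
\[
L\varphi=\pa_v\big(\sigma\pa_v\varphi+(\sigma v-s)\varphi\big).
\]
Equation \eqref{main} is $(\pa_t+v\pa_x)f=Lf$ with $(\sigma,s)=(\rho,j+E)$. In that case
\begin{equation}\label{mom}
\|\pa_x^n(\sigma,s)\|_{L^2}\leq C\nk{\pa_x^nf}2,\qquad n\geq0.
\end{equation}
If $(\pa_t+v\pa_x)\varphi=L\varphi+\pa_vS+S'$, integration by parts gives
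\begin{equation}\label{en}
\frac d{dt}\nk\varphi k^2+c\nk{\pa_v\varphi}k^2\leq C\big(\nk\varphi k^2+\nk Sk^2+\nk{S'}k^2\big),
\end{equation}
where $C$ depends on $k$, $c$ and $\|(\sigma,s)\|_{L^\infty}$.

Now let $(\pa_t+v\pa_x)f=Lf$. For $\varphi=\pa_v^lf$ we have $S=0$ and $S'=l\sigma\varphi-l\pa_x\pa_v^{l-1}f$. For $\varphi=\pa_x^nf$ we have $S'=0$ and
\[
S=S_n:=\sum_{i=1}^n\binom ni\Big[\pa_x^i\sigma\,\pa_x^{n-i}\pa_vf+(v\pa_x^i\sigma-\pa_x^is)\,\pa_x^{n-i}f\Big].
\]
The Sobolev inequality in $x$ gives
\begin{gather}
\nk{S_1}k\leq C\|\pa_x(\sigma,s)\|_{L^2}W_k,\label{S1}\\
\nk{S_n}k\leq C\|(\sigma,s)\|_{H^n}\sum_{i<n}\big(\nk{\pa_x^i\pa_vf}k+\nk{\pa_x^if}{k+1}\big),\qquad n\geq2.\label{Sn}
\end{gather}
It also gives $W_k^2\leq CY_k+CY_k^{1/2}\nk{\pa_x\pa_vf}k$, where
\[
Y_k=\nk f{k+2}^2+\nk{\pa_xf}k^2+\nk{\pa_vf}k^2.
\]
Thus, as long as $\|(\sigma,s)\|_{H^1}\leq C_1$,
\begin{equation}\label{Y}
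\frac{dY_k}{dt}+\frac c2\nk{\pa_x\pa_vf}k^2\leq C(k,c,C_1)\,Y_k.
\end{equation}

Higher derivatives follow by induction. Suppose that $\pa_x^if$ for $i<n$ is controlled by the left side of \eqref{en}, for all $k$. Then the sum in \eqref{Sn} is square integrable in time. So \eqref{en}, \eqref{Sn} and Gronwall's inequality control $\pa_x^nf$, whether $(\sigma,s)$ is a given smooth pair or is controlled by \eqref{mom}. A further induction on $l$ controls $\pa_x^n\pa_v^lf$. In the standard way, these estimates also show that the linear problem is well posed in $\cS$. It preserves nonnegativity by the maximum principle.

\emph{Existence.} For $\tau>0$, let $(\sigma,s)(t)=(\rho,j+E)(t-\tau)$, with $f(t)=f_0$ for $t\leq0$. This problem is linear on successive intervals of length $\tau$. While $Y_2\leq2Y_2(0)$, the moments $\rho$ and $j$ are bounded in $H^1$. Then $\pa_t\rho=-\pa_xj$ is bounded in $L^2$, and $\|\rho(t)-\rho_0\|_{L^\infty}\leq Ct^{1/2}$. By \eqref{Y}, the bounds $Y_2\leq2Y_2(0)$ and $\rho\geq\frac12\min\rho_0$ persist for a time which depends only on $K$, $Y_2(0)$ and $\min\rho_0$. The induction above, applied to suprema over $[0,t]$, bounds every seminorm of $\cS$ on this interval, uniformly in $\tau$. The equation then bounds $\pa_tf$, and the Arzel\`a--Ascoli theorem gives a solution as $\tau\to0$.

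\emph{Uniqueness.} The difference $\varphi$ of this solution and another one satisfies \eqref{en} with $S'=0$ and $\nk S2\leq CW_2\nk\varphi2$, where $W_2$ refers to the second solution. Hence $\varphi=0$.

\emph{Continuation.} Suppose that $T<\infty$ and that $\rho^{-1}$ and $W_2$ are bounded. Then $\rho$, $j$ and $E$ are bounded. By \eqref{mom}, \eqref{en} and \eqref{S1},
\[
\frac d{dt}\nk{\pa_xf}2^2\leq C(1+W_2^2)\nk{\pa_xf}2^2.
\]
So $(\sigma,s)$ is bounded in $H^1$, and $Y_2$ is bounded by \eqref{Y}. The existence step then extends the solution beyond $T$.
\end{proof}

\end{document}
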